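\documentclass[11pt]{article}
\usepackage{a4wide,amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newcommand{\heading}[1]{\vspace{1ex}\par\noindent{\bf\boldmath #1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\ov}{ov}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\conv}{conv}

\title{Optimal multilevel polynomial partitions,\\ independent of the ambient dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The multilevel partition theorem of Matou\v{s}ek and Pat\'akov\'a
distributes an $n$-point set $P\subset\R^d$, apart from an exceptional
subset, among $d$ families of connected sets. The families live at
different scales between $r$ and $r^K$, and the crossing bounds concern
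varieties of bounded degree in a space of fixed dimension.

We show that a single scale suffices, and that neither the degree nor the
dimension has to be bounded. The set $P$ can be split into $r$ equal
parts, lying in connected semialgebraic sets, so that for all
$k,\delta\ge1$, every $k$-dimensional variety of degree $\delta$ crosses
at most $(2k)^C\delta r^{1-1/(k+1)}$ of these sets. Here $C$ is an absolute
constant. The dependence on $r$ and $\delta$ is optimal, and a power of
$k$ is necessary. With constants depending on $d$, we obtain the same bound
for a partition of all of $\R^d$ into $O(r)$ disjoint connected cells, and
these partitions are nested as $r$ varies.
\end{abstract}

\section{Introduction}

\heading{Polynomial partitions.}
Many geometric arguments begin by distributing an $n$-point set
$P\subset\R^d$ among about $r$ cells, with at most $n/r$ points in each.
Their efficiency depends on how many cells one object can cross, where
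$X$ \emph{crosses} $S$ if both $S\cap X$ and $S\setminus X$ are nonempty.
For hyperplanes, simplicial partitions \cite{Mat,Chan} achieve the optimal
bound $O(r^{1-1/d})$.

For curved objects, the basic tool is a theorem of Guth and Katz \cite{GK}.
It supplies a nonzero polynomial $f$ of degree $O(r^{1/d})$ such that each
connected component of $\R^d\setminus Z(f)$ holds at most $n/r$ points.
It gives no control over the points in the real zero set $Z(f)$, and these
may make up all of $P$.

\heading{Multilevel polynomial partitions.}
Matou\v{s}ek and Pat\'akov\'a \cite[Theorems 1.1 and 1.3]{MP} partition
these points as well. After setting aside at most $r^K$ points, $K=K(d)$,
they obtain $d$ families of $r^{O(1)}$ connected sets. The $i$th family has
its own parameter $r_i\in[r,r^K]$, and each of its sets receives at most
$n/r_i$ points. A variety of dimension $k<d$ defined by polynomials of
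degree at most $D_0$ crosses $O(r_i^{1-1/(k+1)})$ sets of this family, with
a constant depending on $d$ and $D_0$.

We remove the separate scales, the exceptional set, the surplus of cells,
and the dependence on $d$, and we find the right dependence on the degree.
By a \emph{variety of dimension at most $k$ and degree at most $\delta$}
we mean a set $V\cap\R^d$, where $V\subseteq\C^d$ is an algebraic set of
dimension at most $k$ whose irreducible components have degrees summing to
at most $\delta$. The zero set of a nonzero polynomial of degree $\delta$
is an example, with $k=d-1$. So are all the varieties considered in
\cite{MP}, with $\delta$ bounded in terms of $d$ and $D_0$; see \cite{RV}.

\begin{theorem}\label{t:main}
There is an absolute constant $C$ with the following property. Let $P$ be
an $n$-point set in $\R^d$, with $d$ arbitrary, let $s\le n$ be a positive
integer, and put $r=n/s$. Then there are a partition
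\[
P=P_1\cup\dots\cup P_{\lceil r\rceil},
\]
in which all parts except possibly the last have exactly $s$ points, and
connected sets $S_i\supseteq P_i$, such that the following hold:
\begin{enumerate}
\item[\rm(i)] For all integers $k,\delta\ge1$, every variety of dimension at
most $k$ and degree at most $\delta$ crosses $S_i$ for at most
\[
(2k)^C\,\delta\, r^{1-1/(k+1)}
\]
indices $i$.
\item[\rm(ii)] Each $S_i$ is a connected component of a set
$Z(f_i)\setminus Z(g_i)$, where $f_i$ and $g_i$ have degree at most $2r$.
\end{enumerate}
\end{theorem}

The sets $S_i$ may overlap. In a fixed dimension we can make the cells
disjoint, which also covers the case $k=0$, and one hierarchy serves all
values of $r$.

\begin{theorem}\label{t:nested}
For every $d$ there is a constant $C_d$ such that every $n$-point set
$P\subset\R^d$ admits partitions $\Pi_r$ of $\R^d$, $1\le r\le n$, with the
following properties:
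\begin{enumerate}
\item[\rm(i)] $\Pi_r$ consists of at most $C_dr$ connected semialgebraic
cells, each containing at most $n/r$ points of $P$.
\item[\rm(ii)] For all integers $k\ge0$ and $\delta\ge1$, every variety of
dimension at most $k$ and degree at most $\delta$ crosses at most
$C_d\,\delta\,r^{1-1/(k+1)}$ cells of $\Pi_r$.
\item[\rm(iii)] $\Pi_{r'}$ refines $\Pi_r$ whenever $r'\ge r$.
\end{enumerate}
\end{theorem}

In particular, Theorem 1.1 of \cite{MP} holds with $K=1$ and, for $r\le n$,
with an empty exceptional set. The next statement shows that both of our
bounds have the right order in $r$ and $\delta$ whenever they are below the
trivial bound $O(r)$. It also shows that $(2k)^C$ cannot be replaced by
$o(\sqrt k)$.

\begin{prop}\label{p:lower}
Let $d>k\ge1$ and $t\ge r\ge1$ be integers. Put $a=\sqrt k$ if $d=k+1$, and
$a=1/(k+1)$ otherwise. There is a finite set $P\subset\R^d$, of size
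divisible by $r$, with the following property. Suppose that $P$ is split
into at most $t$ parts $P_i$ of size at most $|P|/r$, contained in connected
sets $S_i$. Then for every integer $\delta\ge1$, some union of at most
$\delta$ flats of dimension $k$ crosses
$\Omega(\min\{r,\,a\delta r^{1-1/(k+1)}\})$ of the $S_i$, with an absolute
implied constant.
\end{prop}

\heading{Related work.}
Partitioning polynomials on varieties were also constructed by Fox et al.\
\cite{FPSSZ} and by Basu and Sombra \cite{BS}. Walsh \cite{Walsh} obtained
the sharp dependence on the degree of an irreducible variety. He also proved
that a $k$-dimensional variety of degree $\delta$ meets $O_d(\delta D^k)$
components of the complement of a hypersurface of degree $D$, following
work of Barone and Basu \cite{BB}.

The closest predecessor of our theorems is the multilevel scheme of Tidor
and Yu \cite[Theorem 2.1]{TY}, which builds on Walsh's results. It
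distributes $P$ among $O_d(r)$ possibly overlapping connected cells, so that
the cells crossed by a hypersurface of degree $\delta$ receive
$O_d(\delta nr^{-1/d})$ points in total. A cell may receive far more than
$n/r$ points. By splitting the large cells and repeating the construction
for the points in the small ones, one can deduce the case $k=d-1$ of
Theorem~\ref{t:main}(i), with a constant depending on $d$. What is new here
is the sharp bound for all $k$ simultaneously, its independence of $d$, and
the disjoint nested cells of Theorem~\ref{t:nested}.

If one fixes a single $k$ and looks only at the intersections $X\cap P$,
then a generic projection to $\R^{k+1}$ removes the dependence on $d$; see,
e.g., \cite{AT}. This reduction gives different partitions for different
$k$, and it does not control the crossings of connected sets in $\R^d$.
Basu and Parida \cite{BP} bound the number of cells on a variety
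independently of $d$, with bounds that are polynomial in its degree.

\heading{The method.}
We measure all sets by their Hilbert functions, and the levels of our
partitions correspond to degrees rather than to dimensions. Roughly, a
point belongs to level $D$ if $D$ is the largest degree at which it lies in
a subset of $P$ that is much larger than its Hilbert function. A variety $X$
of dimension $k$ meets few cells at the levels $D\le r^{1/(k+1)}$, because
its own Hilbert function is small. At a higher level, it crosses only about
a $\delta/D$ fraction of the cells.

\section{Algebraic preliminaries}

We freely use basic properties of semialgebraic sets \cite{BPR}. In
particular, they are locally path-connected and have finitely many connected
components, each of them semialgebraic.

\heading{Hilbert functions.}
For any set $T\subseteq\R^d$, let $H_T(D)$ be the dimension of the space of
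functions on $T$ given by real polynomials of degree at most $D$.
Equivalently, if $v(x)$ is the vector of all monomials of degree at most $D$
evaluated at $x$, then $H_T(D)$ is the dimension of
$L_D(T):=\operatorname{span}v(T)$. This quantity is monotone in $T$ and $D$
and subadditive in $T$, and it does not increase when a linear map is applied
to $T$. For finite $T$, we have $H_T(D)\ge\min\{|T|,D+1\}$.

The \emph{closure} $\cl_D(T):=\{x\in\R^d: v(x)\in L_D(T)\}$ is the common
zero set of the polynomials of degree at most $D$ that vanish on $T$. It has
the same Hilbert function as $T$ up to degree $D$. By summing squares, we can
define it by a single polynomial of degree at most $2D$.

For integers $m,D\ge1$, we call $T$ \emph{$(m,D)$-thin} if
$H_T(D)\le\binom{D+m}{m}$. Every subset of $\R^d$ is $(d,D)$-thin. The
parameter $m$ will take over the role of the ambient dimension.

\begin{lemma}\label{l:growth}
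Let $T\subseteq\R^d$.
\begin{enumerate}
\item[\rm(i)] If $T$ is $(m,D)$-thin and $D\le t\le t'$, then $T$ is
$(m,t)$-thin and $H_T(t')\le(t'/t)^mH_T(t)$.
\item[\rm(ii)] For even $D\ge2$, we have
$H_T(5D)-H_T(D)\le 8\cdot10^d\,\bigl(H_T(D)-H_T(D/2)\bigr)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a graded monomial order. Then $H_T(t)$ counts the standard monomials of
degree at most $t$, that is, those that are not leading monomials of
polynomials vanishing on $T$. Homogenize them to degree $t$ with a variable
$x_0$, and call the resulting set $\mathcal M_t$. The \emph{shadow} of
$\mathcal M_{t+1}$, consisting of the degree-$t$ divisors of its members, is
contained in $\mathcal M_t$.

Macaulay's theorem \cite{Mac} says that, among sets of monomials of a given
degree and cardinality, an initial segment of the colexicographic order has
the smallest shadow. In this order, the monomials in $x_0,\dots,x_m$ come
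first. Suppose that $T$ is $(m,t)$-thin. Then the initial segment of size
$H_T(t+1)$ in degree $t+1$ uses only $x_0,\dots,x_m$, since otherwise its
shadow would have more than $\binom{t+m}m$ elements. Let each $x^\alpha$ in
this segment send weight $\alpha_i$ to $x^\alpha/x_i$. It sends $t+1$ in
total, while each monomial of the shadow receives at most $t+1+m$. Hence
\[
H_T(t+1)\le\frac{t+1+m}{t+1}H_T(t)\le\Bigl(\frac{t+1}t\Bigr)^mH_T(t),
\]
and (i) follows by induction.

For (ii), let $h(t)$ count the standard monomials of degree exactly $t$. The
same double counting, in $x_1,\dots,x_d$, gives $h(t+1)\le(1+1/t)^dh(t)$.
So each of the $4D$ numbers $h(t')$ with $D<t'\le5D$ is at most $10^d$ times
each of the $D/2$ numbers $h(t)$ with $D/2<t\le D$.
\end{proof}

The next lemma is a form of the triangularity argument familiar from counting
zero patterns \cite{RBG}.

\begin{lemma}\label{l:split}
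If $\deg g\le e$, then
$H_T(D+e)\ge H_{T\cap Z(g)}(D+e)+H_{T\setminus Z(g)}(D)$.
Consequently, suppose that $T=T_1\cup\dots\cup T_l$ and that, for each $j$,
some polynomial of degree at most $e$ has no zero in $T_j$ and vanishes on
$T_{j+1}\cup\dots\cup T_l$. Then $\sum_jH_{T_j}(D)\le H_T(D+e)$.
\end{lemma}

\begin{proof}
The functions $gh$ with $\deg h\le D$ form a space of dimension
$H_{T\setminus Z(g)}(D)$ on $T$. It lies in the kernel of the restriction to
$T\cap Z(g)$. The second claim follows by induction on $l$.
\end{proof}

\heading{Varieties.}
Crossings will be controlled by the \emph{overlap}
\[
\ov_D(T,X):=H_{T\cap X}(D)+H_{T\setminus X}(D)-H_T(D)
=\dim\bigl(L_D(T\cap X)\cap L_D(T\setminus X)\bigr).
\]

\begin{lemma}\label{l:var}
Let $X$ be a variety of dimension at most $k$ and degree at most $\delta$,
and let $D\ge1$.
\begin{enumerate}
\item[\rm(i)] $H_X(D)\le\delta(2D)^k$.
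\item[\rm(ii)] If $T$ is $(m,\lceil D/2\rceil)$-thin, then
$\ov_D(T,X)\le(4m\delta/D)\,H_T(D)$.
\end{enumerate}
\end{lemma}

\begin{proof}
An irreducible complex variety $V$ has Hilbert function at most
$\deg V\binom{D+\dim V}{\dim V}$ \cite{Chardin}. Summing over the components
gives (i).

Part (ii) is trivial for $\delta>D/4$, so let $\delta\le D/4$. An irreducible
$V$ is the common zero set of polynomials of degree at most $\deg V$
\cite[Proposition 3]{Heintz}. Taking products over the components and summing
squared absolute values, we get $X=Z(g)$ with $\deg g\le2\delta$.
Lemmas~\ref{l:split} and~\ref{l:growth} now give
\[
\ov_D(T,X)\le H_{T\setminus X}(D)-H_{T\setminus X}(D-2\delta)
\le\bigl(1-(1-2\delta/D)^m\bigr)H_T(D)\le\frac{2m\delta}DH_T(D).\qedhere
\]
\end{proof}

\heading{Sparse polynomial systems.}
The \emph{truncation} of a polynomial to a face of its Newton polytope is the
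sum of the terms whose exponents lie in that face.

\begin{theorem}[Kushnirenko, Bernstein \cite{Bern}]\label{t:bern}
Let $p_1,\dots,p_N$ be polynomials in $N$ variables with exponents in an
$N$-dimensional lattice polytope $\Gamma$. They have at most $N!\vol\Gamma$
isolated common zeros in $(\C^*)^N$, counted with multiplicity. Suppose in
addition that each $p_i$ has Newton polytope $\Gamma$, and that their
truncations to any proper face have no common zero in $(\C^*)^N$. Then all
common zeros in $(\C^*)^N$ are isolated, and the bound is attained.
\end{theorem}

\section{A key lemma: Counting cells by the Hilbert function}

A \emph{cell} of a finite set $\FF$ of real polynomials is a connected
component of a set obtained by prescribing the sign ($-$, $0$, or $+$) of
every member of $\FF$.

\begin{lemma}[Key lemma]\label{l:key}
There is an absolute constant $c$ such that the following holds. Let the
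degrees of the polynomials in $\FF$ sum to at most $D$, and let
$T\subseteq\R^d$ be $(m,D)$-thin. Then $T$ meets at most $(2m)^{cm}H_T(D)$
cells of $\FF$.
\end{lemma}

The proof has two steps. First we allow the constant to depend on $d$. We
count critical points of a perturbed sum of squares, and we show that all but
$O_d(H_T(D))$ of them stay away from $T$. Then we project to $\R^{2m}$, and we
show that paths in the projection can be lifted back.

Let us call a finite set $Q$ \emph{$D$-separated} if, for some polynomial $f$
of degree at most $D$, the points of $Q$ lie in distinct components of
$\cl_D(Q)\setminus Z(f)$. Newton polytopes have been used for counting
components before \cite{Rojas}, and the passage to leading monomials below is
in the spirit of \cite{KK}.

\begin{lemma}\label{l:fixed}
If $Q\subset\R^d$ is $D$-separated, then $|Q|\le2^{d+2}(d+1)!\,H_Q(D)$.
\end{lemma}

\begin{proof}
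Subsets of $Q$ are also $D$-separated, so at the cost of a factor $2$ we may
assume $f>0$ on $Q$. We translate $Q$ into the open positive orthant. Put
$N=d+1$, write $z=(x,y)\in\R^d\times\R$, and let
$\Delta=\conv\{0,De_1,\dots,De_d,e_N\}$.

Choose a weight $\omega\in\R^N$ that takes distinct values at the lattice
points of $\Delta$ and is largest at $e_N$. The polynomials in $x$ of degree
at most $D$ vanishing on $Q$ have a basis with distinct $\omega$-leading
monomials. Add $y-f(x)$ to this basis. We obtain polynomials $g_\alpha$ with
leading terms $z^\alpha$, $\alpha\in\Lambda$, where $\Lambda$ contains $e_N$
and omits exactly $H_Q(D)$ lattice points of $\Delta$. Let $W$ be their
common zero set in the open positive orthant. The points of
$\hat Q:=\{(q,f(q)):q\in Q\}$ lie in distinct components of $W$.

The Freudenthal triangulation divides the base of $\Delta$ into lattice
simplices of volume $1/d!$, with at most $(d+1)!$ of them at each lattice
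point. Coning from $e_N$, we get
\begin{equation}\label{e:vol}
N!\vol(2\Delta)-V\le2^N(d+1)!\,H_Q(D),\qquad\text{where }
V:=N!\vol(2\conv\Lambda).
\end{equation}

Let $F$ be a nonzero polynomial with exponents in $2\Delta$, and let
$a\in\R^N$. A \emph{critical point} of $(F,a)$ is a point $z\in(\C^*)^N$ with
$F(z)\ne0$ that solves
\begin{equation}\label{e:crit}
z_i\,\partial_iF=a_iF,\qquad i=1,\dots,N.
\end{equation}
It is \emph{simple} if the Jacobian of this system is nonsingular there.
Simple critical points persist under small changes of $F$ and $a$, and by
Theorem~\ref{t:bern} there are at most $N!\vol(2\Delta)$ of them. For fixed
$F$, all critical points are simple unless $a$ is a critical value of the map
$z\mapsto(z_i\partial_iF/F)_i$. These values lie in a proper algebraic subset
of $\C^N$.

\emph{Critical points away from $W$.}
We claim that there are $a$ in the interior of $2\Delta$ and a real positive
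definite matrix $(c_{\alpha\beta})$ such that, for
$F=\sum c_{\alpha\beta}g_\alpha g_\beta$, the pair $(F,a)$ has at least $V$
simple critical points. We may assume $V>0$.

Consider first $F_0=\sum c_{\alpha\beta}z^{\alpha+\beta}$ with a generic
complex symmetric matrix. Its Newton polytope is $\Gamma=2\conv\Lambda$. By
Bertini's theorem, neither $F_0$ nor any of its truncations has a singular
zero in $(\C^*)^N$. Choose $a$ generic in the interior of $2\Delta$. Then
every equation in \eqref{e:crit} has Newton polytope $\Gamma$. A proper face
of $\Gamma$ lies in a facet hyperplane
$\{\alpha:\langle\nu,\alpha\rangle=\kappa\}$, which misses $a$. The
truncation $F_1$ of $F_0$ to this face satisfies
$\sum_i\nu_iz_i\partial_iF_1=\kappa F_1$. At a solution of the truncated
system, we thus have $(\kappa-\langle\nu,a\rangle)F_1=0$, and so the solution
is a singular zero of $F_1$, which is impossible. Likewise, $F_0\ne0$ at every
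solution of the full system. By Theorem~\ref{t:bern}, $(F_0,a)$ has $V$
critical points, all of them simple.

Now put $F_t=\sum c_{\alpha\beta}t^{-\langle\omega,\alpha+\beta\rangle}
g_\alpha g_\beta$. As $t\to\infty$, the polynomial
$F_t(t^{\omega_1}z_1,\dots,t^{\omega_N}z_N)$ tends to $F_0$. The system
\eqref{e:crit} is invariant under scaling of the coordinates, so $(F_t,a)$
has at least $V$ simple critical points for large $t$. The complex symmetric
matrices for which $\sum c_{\alpha\beta}g_\alpha g_\beta$ has this property
therefore form a nonempty set, which is constructible and open in the
Euclidean topology. Such a set contains a nonempty Zariski open set, and
hence a real positive definite matrix. This proves the claim.

\emph{Critical points near $W$.}
Fix such $F$ and $a$. In the positive orthant, $F$ is nonnegative and its
zero set is $W$. Let $G=1+x_1^{2D}+\dots+x_d^{2D}+y^2$. Since $a$ is interior
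to $2\Delta$, the function $G/z^a$ has compact sublevel sets in the open
orthant. Choose $\gamma$ larger than all its values on $\hat Q$, and put
\[
\Omega_\eps=\{z\in\R_{>0}^N:(F+\eps G)/z^a\le\eps\gamma\}.
\]
As $\eps\downarrow0$, these compact sets decrease to a subset of $W$. A nested
intersection of compact connected sets is connected, so for small $\eps$ the
points of $\hat Q$ lie in distinct components of $\Omega_\eps$. On each of
these components, $(F+\eps G)/z^a$ equals $\eps\gamma$ on the boundary and is
smaller at the point of $\hat Q$. Hence, for every $a'$ close enough to $a$,
the function $(F+\eps G)/z^{a'}$ has a local minimum in each of them.

This gives $|Q|$ critical points of $(F+\eps G,a')$ at which $F=O(\eps)$.
The $V$ critical points from the claim persist as well, and $|F|$ stays
bounded away from $0$ at them. For generic $a'$ all these points are simple.
So $|Q|+V\le N!\vol(2\Delta)$, and \eqref{e:vol} finishes the proof.
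\end{proof}

For the second step, given $m,D\ge1$, we put
\begin{equation}\label{e:MeE}
M=2m,\qquad e=M^2\lceil\sqrt D\,\rceil,\qquad E=D+e^2\le65m^4D.
\end{equation}
The next lemma says that, up to a denominator, polynomials on a thin set can
be expressed in $M$ generic coordinates with only a moderate increase of the
degree. Differentiating with respect to the projection, as in its proof, is a
classical device going back to Kronecker.

\begin{lemma}[Projection lemma]\label{l:proj}
Let $Q\subset\R^d$ be finite and $(m,D)$-thin. For almost every linear map
$\lambda\colon\R^d\to\R^M$, there are a partition $Q=Q_1\cup\dots\cup Q_l$
and polynomials $b_j$ on $\R^M$ of degree at most $e$ such that, for each $j$:
\begin{enumerate}
\item[\rm(i)] $b_j\circ\lambda$ has no zero in $Q_j$ and vanishes on
$Q_{j+1}\cup\dots\cup Q_l$;
\item[\rm(ii)] for every polynomial $h$ on $\R^d$ of degree at most $D$, there
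is a polynomial $\bar h$ on $\R^M$ of degree at most $E$ with
$(b_j\circ\lambda)^e\,h=\bar h\circ\lambda$ on $Q_j$.
\end{enumerate}
Consequently, $H_Q(D)\le H_{\lambda Q}(2E)$.
\end{lemma}

\begin{proof}
We show that for every nonempty $T\subseteq Q$ and almost every $\lambda$,
there is a polynomial $b$ of degree at most $e$ such that $b\circ\lambda$ is
not identically zero on $T$ and (ii) holds on all of $T$. The partition is
then obtained by starting with $T=Q$ and repeatedly removing the points where
$b\circ\lambda\ne0$. By Lemma~\ref{l:growth},
\begin{equation}\label{e:kernel}
H_T(e)\le(1+\max\{e,D\})^m<(1+e/M)^M\le\binom{e+M}M.
\end{equation}

Let $e_0$ be the least integer such that, for every $\lambda$, some nonzero
polynomial of degree at most $e_0$ vanishes on $\lambda T$. By
\eqref{e:kernel}, $1\le e_0\le e$. For almost every $\lambda$, the map
$p\mapsto(p\circ\lambda)|_T$ is injective in degree $e_0-1$ and has locally
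constant rank in degree $e_0$. Near such a $\lambda=(\lambda_{ji})$, we can
choose a nonzero polynomial $p_\lambda$ of degree $e_0$, depending smoothly on
$\lambda$, with $p_\lambda(\lambda q)=0$ for all $q\in T$. Fix $j$ with
$b:=\partial_jp_\lambda\ne0$. By injectivity, $b\circ\lambda$ is not
identically zero on $T$. Differentiating with respect to $\lambda_{ji}$ gives
\begin{equation}\label{e:kron}
b(\lambda q)\,q_i=-\frac{\partial p_\lambda}{\partial\lambda_{ji}}(\lambda q)
\qquad(q\in T,\ i=1,\dots,d).
\end{equation}
The right-hand side is a polynomial in $\lambda q$ of degree at most $e$.

For a linear form $\ell$ on $\R^d$, call the map
$(\lambda,\ell)\colon\R^d\to\R^{M+1}$ \emph{good} if the image of $T$ lies in
the zero set of a polynomial of total degree $e$ containing the monomial
$y_{M+1}^e$. By \eqref{e:kernel}, the image always lies in the zero set of
some polynomial of degree exactly $e$. So every map becomes good after we
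compose it with a suitable linear automorphism of $\R^{M+1}$, which can be
taken arbitrarily close to the identity. The good maps thus form a dense
semialgebraic set, which has full measure. For almost every $\lambda$, the map
$(\lambda,\ell)$ is therefore good for almost every $\ell$.

For such $\ell$ and $t\le D$, division with remainder gives
$\ell^t=\sum_{i<e}(c_i\circ\lambda)\,\ell^i$ on $T$, with $\deg c_i\le D$. By
\eqref{e:kron}, each $(b\circ\lambda)^e\ell^i$ with $i<e$ agrees on $T$ with a
polynomial in $\lambda x$ of degree at most $e^2$. This proves (ii) for
$h=\ell^t$, and these powers span all polynomials of degree at most $D$.

Finally, subadditivity, (ii), and Lemma~\ref{l:split} give
\[
H_Q(D)\le\sum_jH_{Q_j}(D)\le\sum_jH_{\lambda Q_j}(E)\le H_{\lambda Q}(2E).
\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:key}]
We first bound the size of an $(m,D)$-thin set $Q$ that is $D$-separated by a
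polynomial $f$. Take $\lambda$, $Q_j$, and $b_j$ from Lemma~\ref{l:proj}.
For a fixed $j$, a point $y\in\cl_{2E}(\lambda Q_j)\setminus Z(b_j)$, and a
polynomial $h$ of degree at most $D$, put
\[
\varphi_y(h):=\bar h(y)/b_j(y)^e.
\]
Two choices of $\bar h$ agree on $\lambda Q_j$, and hence at $y$. So
$\varphi_y$ is a well-defined linear functional, $\varphi_y(1)=1$, and
$\varphi_y(h)=0$ whenever $h$ vanishes on $Q_j$. If $\deg(h_1h_2)\le D$, then
$\bar h_1\bar h_2-b_j^e\,\overline{h_1h_2}$ has degree at most $2E$ and
vanishes on $\lambda Q_j$. Thus
$\varphi_y(h_1h_2)=\varphi_y(h_1)\varphi_y(h_2)$.

It follows that $\varphi_y$ is the evaluation at the point
$\psi(y):=(\varphi_y(x_1),\dots,\varphi_y(x_d))$. The map $\psi$ is
continuous, it satisfies $\psi(\lambda q)=q$ for $q\in Q_j$, and it sends
$\cl_{2E}(\lambda Q_j)\setminus Z(b_j\bar f)$ into
$\cl_D(Q_j)\setminus Z(f)$. So $\lambda Q_j$ is a $2E$-separated set of
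$|Q_j|$ points in $\R^M$. With $K_M=2^{M+2}(M+1)!$, Lemmas~\ref{l:fixed}
and~\ref{l:split} yield
\begin{equation}\label{e:sep}
|Q|\le K_M\sum_jH_{\lambda Q_j}(2E)\le K_MH_Q(3E).
\end{equation}

Now choose one point of $T$ in each cell of $\FF$ that meets $T$. Group these
points according to which members of $\FF$ vanish at them. Each group is
$D$-separated by the product of the members that do not vanish on it. If we
order the groups by increasing number of vanishing members, these products
satisfy the hypothesis of Lemma~\ref{l:split}. Summing \eqref{e:sep} over the
groups, we bound the number of cells by
\[
K_MH_T(4E)\le K_M(260m^4)^mH_T(D)\le(2m)^{cm}H_T(D).\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{t:main}}

All constants in this section are absolute, and logarithms are binary.

\heading{One level.}
We begin with a set that has no overly dense subset. We put its image under
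$v$ in radial isotropic position, as in the work of Barthe \cite{Barthe} and
Forster \cite{Forster}, and we group together points with nearby images. The
count of the groups follows Vitushkin's idea of using random linear sections;
see \cite{YC}.

\begin{lemma}\label{l:level}
There is a positive integer $c_1$ such that the following holds with
$K(m):=(2m)^{c_1m}$. Let $Q\subset\R^d$ be finite and $(m,D)$-thin, and let
$Y=\cl_D(Q)$. Let $s$ and $\tau$ be positive integers with
$|T|\le\tau H_T(D)$ for all $T\subseteq Q$. Then there are disjoint $s$-point
sets $P_i\subseteq Q$, covering all but at most $sK(m)H_Q(D)$ points of $Q$,
and sets $S_i\supseteq P_i$ such that:
\begin{enumerate}
\item[\rm(i)] each $S_i$ is a component of $Y\setminus Z(g_i)$, where
$\deg g_i\le2D$;
\item[\rm(ii)] every set $X\subseteq\R^d$ meets $S_i$ for at most
$(8\tau/s)H_X(D)$ indices $i$, and it crosses $S_i$ for at most
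$(8\tau/s)\ov_D(Y,X)$ indices $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Isotropic position.}
Assume $Q\ne\emptyset$. We work in the space $L_D(Q)$, which contains $v(Y)$.
Edmonds' theorem \cite{Edmonds} states that a matroid can be covered by
$\tau$ bases if every subset has size at most $\tau$ times its rank. So the
vectors $v(p)$, $p\in Q$, are covered by $\tau$ bases. Let $z\in\R^Q$ be the
average of their indicator vectors; then $z_p\ge1/\tau$.

For $t\in\R^Q$, put $G(t)=\sum_p\exp(t_p)\,v(p)v(p)^{\mathsf T}$. By the
Cauchy--Binet formula, $\log\det G(t)-\sum_{p\in B}t_p$ is bounded below for
every basis $B$. Hence the smooth function $\log\det G(t)-\langle z,t\rangle$
is bounded below, and so its gradient is arbitrarily small at suitable points.
Its partial derivatives are $w_p-z_p$, where
$w_p=\exp(t_p)\,v(p)^{\mathsf T}G(t)^{-1}v(p)$. Fix $t$ so that
$w_p\ge1/(2\tau)$ for all $p$. For $y\in Y$, let
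$\tilde v(y)=G(t)^{-1/2}v(y)$ and $u(y)=\tilde v(y)/\|\tilde v(y)\|$. Then
$\sum_pw_p\,u(p)u(p)^{\mathsf T}$ is the identity. For $T\subseteq Y$, let
$\pi_T$ be the orthogonal projection onto the span of $u(T)$. Taking traces,
we get
\begin{equation}\label{e:trace}
\sum_{p\in Q}w_p\,\|\pi_Tu(p)\|^2=H_T(D).
\end{equation}

\emph{Centers.}
By the diameter of a subset of $Y$ we mean the angular diameter of its image
under $u$. Let $\varrho(x,y)$ be the infimum of the diameters of the paths
from $x$ to $y$ in $Y$, or $\infty$ if there is no such path. This function
satisfies the triangle inequality, and it is continuous because $Y$ is
locally path-connected. Put $\eta=1/(8m)$. Choose a maximal set of
\emph{centers} in $Q$ whose pairwise $\varrho$-distances exceed $(2m+1)\eta$.
We claim that there are at most $K(m)H_Q(D)$ centers.

Let $\xi_1,\dots,\xi_{m+1}$ be independent standard Gaussian vectors in
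$L_D(Q)$, and put
\[
Y_i=\{y\in Y:\langle\xi_1,u(y)\rangle=\dots=\langle\xi_i,u(y)\rangle=0\}.
\]
The set $Y_i$ is $(m,D)$-thin, and it is the zero set of a polynomial of degree
at most $2D$. By the key lemma and Lemma~\ref{l:growth}, it has at most
$\beta:=2^m(2m)^{cm}H_Q(D)$ components. Since
$H_Y(D)\ge\binom{D+\dim Y}{\dim Y}$, we have $\dim Y\le m$. So $Y_{m+1}$ is
almost surely empty.

Let $N_i$ be the number of centers $q$ for which some $y_q\in Y_i$ satisfies
$\varrho(q,y_q)\le i\eta$. Let $i\le m$, and fix $\xi_1,\dots,\xi_i$. A
component of $Y_i$ of diameter at most $\eta$ contains $y_q$ for at most one
center $q$. So for at least $N_i-\beta$ centers, the component of $y_q$ has
diameter greater than $\eta$. In such a component, follow a path from $y_q$
until the angle with $u(y_q)$ first reaches $\eta/2$. This path has diameter at
most $\eta$. With probability $\eta/(2\pi)$, the function
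$\langle\xi_{i+1},u(\cdot)\rangle$ has opposite signs at its ends, and then
$q$ is counted in $N_{i+1}$. Therefore
\[
\mathbf E N_i\le\beta+16\pi m\,\mathbf E N_{i+1}.
\]
As $\mathbf EN_{m+1}=0$, the number $N_0$ of centers is at most
$2(16\pi m)^m\beta$. This proves the claim for a suitable $c_1$.

\emph{The parts.}
Assign each $p\in Q$ to a center $q$ with $\varrho(q,p)\le(2m+1)\eta<\frac12$.
Put
\[
g_q=\langle\tilde v,u(q)\rangle^2-\cos^2(\tfrac12)\,\|\tilde v\|^2,
\]
which agrees on $Y$ with a polynomial of degree at most $2D$. Let $S(q)$ be
the component of $Y\setminus Z(g_q)$ containing $q$. It contains all points
assigned to $q$, and its diameter is at most $1$. Divide the points assigned
to $q$ into $s$-point sets $P_i$, leaving out fewer than $s$ points, and put
$S_i=S(q)$ for each of them.

If $S_i$ meets a set $T\subseteq Y$, then every $p\in P_i$ satisfies
$w_p\|\pi_Tu(p)\|^2\ge\cos^2(1)/(2\tau)\ge1/(8\tau)$. With $T=Y\cap X$, the
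first bound in (ii) follows from \eqref{e:trace}. For the second, let also
$T'=Y\setminus X$. Since $\sum_pw_p=H_Y(D)$, equation \eqref{e:trace} for $T$
and $T'$ gives
\[
\sum_{p\in Q\cap T'}w_p\|\pi_Tu(p)\|^2+\sum_{p\in Q\cap T}w_p\|\pi_{T'}u(p)\|^2
=H_T(D)+H_{T'}(D)-H_Y(D)=\ov_D(Y,X).
\]
If $X$ crosses $S_i$, then $S_i$ meets both $T$ and $T'$, and so $P_i$
contributes at least $s/(8\tau)$ to the left-hand side.
\end{proof}

\heading{A reduction.}
It suffices to prove the following for suitable constants $r_0$ and $C'$.
\begin{itemize}
\item[$(*)$] If $r\ge r_0$ and $|P|\le rs$, then all but at most $rs/2$ points
of $P$ can be covered by disjoint $s$-point sets $P_i\subseteq P$, with sets
$S_i\supseteq P_i$ satisfying (i) and (ii) of Theorem~\ref{t:main} with $C'$
in place of $C$.
\end{itemize}
Indeed, we apply $(*)$ to the uncovered points with the parameters
$r,r/2,r/4,\dots$, until the parameter drops below $r_0$. We split the
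remaining points arbitrarily into at most $r_0+1$ parts of the required sizes,
with $S_i=\R^d$. Since $1-1/(k+1)\ge\frac12$, the crossing bounds form a
geometric series whose sum is at most four times its first term.

\heading{The levels.}
Put $A=60c_1$, and define
\[
D_0=\lceil(\log r)^A\rceil,\qquad
m_j=\Bigl\lceil\frac{2\log r}{\log D_j}\Bigr\rceil,\qquad
D_{j+1}=\Bigl\lfloor\Bigl(1+\frac1{m_j}\Bigr)D_j\Bigr\rfloor,\qquad
\sigma_j=4sK(m_j).
\]
Let $J$ be the first index with $D_J\ge r$. For large $r_0$ we have
$m_0\le3\log r/(A\log\log r)$. This implies $D_j\ge4m_j^2$, and also
\begin{equation}\label{e:params}
K(2m_0)\le r^{1/10},\qquad
D_{j+1}\ge\Bigl(1+\frac1{2m_j}\Bigr)D_j,\qquad
\binom{\lceil D_j/2\rceil+m_j}{m_j}\ge D_j^{m_j/2}\ge r.
\end{equation}
In particular, $m_j$ and $\sigma_j$ are nonincreasing, and $J=O(\log^2r)$.

For $j=J-1,J-2,\dots,0$, we remove from the remaining points an
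inclusion-maximal set $Q_j$, possibly empty, with
$|Q_j|\ge\sigma_jH_{Q_j}(D_j)$. By maximality and subadditivity, every set $T$
of points remaining after this step satisfies
\begin{equation}\label{e:sparse}
|T|\le\sigma_jH_T(D_j).
\end{equation}
This also holds initially with $j=J$, because $H_T(D_J)\ge\min\{|T|,r\}$.

We have $H_{Q_j}(D_j)\le r$. So by \eqref{e:params}, $Q_j$ and
$\cl_{D_j}(Q_j)$ are $(m_j,\lceil D_j/2\rceil)$-thin. For $T\subseteq Q_j$,
inequality \eqref{e:sparse} for $j+1$ and Lemma~\ref{l:growth} give
\[
|T|\le\sigma_{j+1}H_T(D_{j+1})\le3\sigma_jH_T(D_j).
\]
We apply Lemma~\ref{l:level} to $Q_j$ with $D=D_j<r$, $m=m_j$, and
$\tau=3\sigma_j$. At most $|Q_j|/4$ points stay uncovered. By
Lemma~\ref{l:var}, a variety of dimension at most $k$ and degree at most
$\delta$ crosses at most
\begin{equation}\label{e:two}
96\,\delta\cdot\min\Bigl\{K(m_j)(2D_j)^k,\ \frac{m_j|Q_j|}{sD_j}\Bigr\}
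\end{equation}
of the resulting sets.

\heading{The remaining points.}
Let $P'$ be the set left after the removal of $Q_0$. From now on we decrease
the number of variables instead of the degree. Define $M$ and $E$ by
\eqref{e:MeE} with $m=m_0$ and $D=D_0$. Put $E'=2E\le(\log r)^{A+5}$ and
$\sigma'=4sK(M)\ge\sigma_0$. Choose $\lambda\colon\R^d\to\R^M$ so that
Lemma~\ref{l:proj} applies to all $(m_0,D_0)$-thin subsets of $P'$, and so that
its first coordinate is injective on $P'$. Then
\[
|T|\le\sigma'H_{\lambda T}(E')\qquad\text{for all }T\subseteq P'.
\]
For thin $T$, this follows from \eqref{e:sparse} and Lemma~\ref{l:proj}. Any
other $T$ has a subset whose Hilbert function at $D_0$ equals
$\binom{D_0+m_0}{m_0}$. Applying Lemma~\ref{l:proj} to this subset, we get
$H_{\lambda T}(E')\ge r\ge|T|/s$.

Let $\lambda_i$ consist of the first $i$ coordinates of $\lambda$. For
$i=M,M-1,\dots,1$, we remove a maximal set $Q'_i$ with
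$|Q'_i|\ge\sigma'H_{\lambda_iQ'_i}(E')$. Afterwards, every set $T$ of remaining
points satisfies
\[
|T|\le\sigma'H_{\lambda_iT}(E')\le\sigma'(E'+1)H_{\lambda_{i-1}T}(E').
\]
So Lemma~\ref{l:level} applies to each $\lambda_iQ'_i\subset\R^i$, with $D=E'$,
$m=M$, and $\tau=\sigma'(E'+1)$. It leaves at most $|Q'_i|/4$ points uncovered.
The resulting sets lie in the image of $\lambda_i$, so their preimages in
$\R^d$ are connected and have the form required in Theorem~\ref{t:main}(ii).
Since $H_{\lambda_iX}\le H_X$, a variety $X$ of dimension at most $k$ and
degree at most $\delta$ meets at most
\begin{equation}\label{e:last}
32\,\delta\,(E'+1)K(M)(2E')^k
\end{equation}
of these preimages for each $i$.

After the step $i=1$, at most $\sigma'(E'+1)\le rs/4$ points remain. In total,
at most $|P|/4+rs/4\le rs/2$ points are uncovered.

\heading{The crossing number.}
Fix a variety $X$ of dimension at most $k$ and degree at most $\delta$, and put
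$R=r^{1/(k+1)}$. We need the bound $(2k)^{C'}\delta R^k$. Let $B=32c_1+1$ and
$B'=\max\{2B,\,4(A+5)\}$.

If $R\le(2k)^{B'}$, we are done, since there are at most $r=R\cdot R^k$ sets.
So let $R>(2k)^{B'}$. Then $\log r=(k+1)\log R\le R^{1/B'}\log R$. For large
$r_0$, this forces $R\ge64$ and $\log r\le R^{2/B'}$, and hence
$E'\le\sqrt R$. Put $D^*=R/(2k)^B\ge\sqrt R$. Note that $m_j\le8k$ whenever
$D_j\ge\sqrt R$. We distinguish three ranges.

\begin{itemize}
\item For the levels with $D_j\ge D^*$, we use the second bound in
\eqref{e:two}. Since $\sum_j|Q_j|\le rs$, they contribute
$O(k\delta r/D^*)=O((2k)^{B+1}\delta R^k)$.

\item For the levels with $\sqrt R\le D_j<D^*$, we use the first bound. By
\eqref{e:params}, the numbers $D_j^k$ grow at least geometrically, with ratio
$17/16$. Since $2^kK(8k)\le(2k)^{Bk}$, the contribution is
$O(\delta K(8k)(2D^*)^k)=O(\delta R^k)$.

\item For the levels with $D_j<\sqrt R$ and for the sets $Q_i'$, we use the
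first bound in \eqref{e:two} and the bound \eqref{e:last}, respectively. For
large $r_0$, they contribute at most
\[
(\log r)^{O(1)}\,r^{1/10}\,\delta\,(2\sqrt R)^k
\le r^{1/6}\,\delta R^{2k/3}\le\delta R^k.
\]
\end{itemize}
This proves $(*)$, and with it Theorem~\ref{t:main}. \qed

\section{Proof of Theorem~\ref{t:nested}}

In this section, constants may depend on $d$, and $D$ and $E$ range over
$1,2,4,8,\dots$.

A \emph{round} consists of sets
$\R^d=Y_1\supseteq Y_2\supseteq Y_4\supseteq\cdots$, eventually empty, with
$Y_D=\cl_D(Y_D)$, together with polynomials $f_D$ of degree at most $D$. It
gives each point $x\in Y_D\setminus Y_{2D}$ the \emph{label}
$(D,\operatorname{sign}f_D(x))$. The \emph{cost} of the round is
$\sum_DH_{Y_D\setminus Y_{2D}}(D)$.

\begin{lemma}\label{l:round}
Let $s,N\ge1$ be integers, and let $A_1,\dots,A_N\subset\R^d$ be disjoint sets
with $s<|A_i|\le2s$. There is a round of cost $O(N)$ in which at least a $1/32$
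fraction of the pairs in $\bigcup_iA_i\times A_i$ receive two different labels.
\end{lemma}

\begin{proof}
Let $Q=\bigcup_iA_i$ and $\sigma=s/2^{d+2}$. Fix a power of two
$\hat D\ge|Q|$, and put $U_D=\emptyset$ for $D>\hat D$. For
$D=\hat D,\hat D/2,\dots,2$, choose a maximal set $U_D$ with
$U_{2D}\subseteq U_D\subseteq Q$ and
\[
\beta_D:=H_{U_D}(D)-H_{U_{2D}}(D)\le|U_D\setminus U_{2D}|/\sigma.
\]
Put $U_1=Q$, and $Y_D=\cl_D(U_D)$ for $D\ge2$. By maximality,
$Y_D\cap Q=U_D$. We also have $\sum_D\beta_D\le|Q|/\sigma=O(N)$.

The set $Y_{2D}$ is defined by one polynomial of degree at most $4D$. So for
$D\ge2$, Lemma~\ref{l:split} and Lemma~\ref{l:growth}(ii) give
\[
H_{Y_D\setminus Y_{2D}}(D)\le H_{Y_D}(5D)-H_{U_{2D}}(D)
\le8\cdot10^d\bigl(H_{U_D}(D)-H_{U_D}(D/2)\bigr)+\beta_D.
\]
Shifting the index in the subtracted terms, we see that the differences in
parentheses sum to at most $\sum_D\beta_D$. The term $D=1$ of the cost is at
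most $d+1$. Thus the cost is $O(N)$.

We choose the $f_D$ at random. If $\sigma\le1$, then $U_{\hat D}=Q$. We let
$f_{\hat D}$ interpolate independent random signs on $Q$, which separates at
least a quarter of the pairs in expectation.

Now let $\sigma>1$, and write $Q_D=U_D\setminus U_{2D}$. Every
$T\subseteq Q_D$ satisfies
\begin{equation}\label{e:quarter}
|T|\le\sigma H_T(2D)\le(s/4)H_T(D).
\end{equation}
Here the first inequality follows from the maximality of $U_{2D}$ if
$D<\hat D$, and from $H_T(2D)=|T|$ if $D=\hat D$.

Let $I_D$ be the set of indices $i$ such that more than half of $A_i$ lies in
$Q_D$, and put $T_0=Q_D\cap\bigcup_{i\in I_D}A_i$. As long as
$H_{T_l}(D)>|I_D|$, the ham-sandwich theorem provides a polynomial $p_l$ of
degree at most $D$, not identically zero on $T_l$, that bisects $A_i\cap T_l$
for every $i\in I_D$. That is, each of the two strict signs occurs on at most
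half of this set. We put $T_{l+1}=T_l\cap Z(p_l)$ and continue. By
\eqref{e:quarter}, the final set $T_*$ has at most $s|I_D|/4$ points. Let
$f_D=\sum_l\pm\eps^lp_l$, with independent random signs and a sufficiently small
$\eps>0$. On $T_l\setminus T_{l+1}$ it has the sign of $\pm p_l$, and on $T_*$
it vanishes.

At least half of the indices $i\in I_D$ satisfy $|A_i\cap T_*|\le s/2$. For
such an $i$, divide $A_i$ into the groups
\[
A_i\setminus Q_D,\qquad A_i\cap T_*,\qquad
A_i\cap T_l\cap\{p_l>0\},\qquad A_i\cap T_l\cap\{p_l<0\}\quad(l=0,1,\dots).
\]
For an index $i$ lying in no $I_D$, use the groups $A_i\cap Q_D$ instead. In
both cases, no group has more than half of the points of $A_i$, and two points
from different groups get different labels with probability at least $\frac12$.
So the expected number of separated pairs is at least
$\frac N2\cdot\frac{s^2}2\cdot\frac12$, out of at most $4Ns^2$.
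\end{proof}

\heading{The construction.}
We carry out a sequence of rounds. At any moment, a \emph{class} is a maximal
set of points of $\R^d$ that have received the same labels in all rounds so
far. The rounds are grouped into phases, one for each power of two $s<n$, in
decreasing order of $s$.

At the beginning of phase $s$, every class contains at most $2s$ points of
$P$. We apply Lemma~\ref{l:round} to the intersections of $P$ with the classes
that contain more than $s$ points, and we repeat this until no such class is
left. The sum of the squared sizes of these intersections is initially at most
$2sn$, and each round multiplies it by at most $\theta:=31/32$. So round number
$l=0,1,\dots$ of the phase has $N\le2(n/s)\theta^l$.

Given $r$, let $s$ be the largest power of two not exceeding $n/r$. Let $\Pi_r$
consist of the connected components of the classes at the end of phase $s$; if
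$s=n$, put $\Pi_r=\{\R^d\}$. These partitions are nested, and each cell is
semialgebraic and contains at most $n/r$ points of $P$.

\heading{The number of cells.}
Assume $s<n$, and let $\rho$ range over the rounds used for $\Pi_r$. If $\rho$
is round number $l$ of phase $2^is$, put $w_\rho=2^i\theta^{-l}$. Its cost is
$O(r/w_\rho)$. Let $t_\rho$ be the largest power of two not exceeding
$w_\rho^{1/(2d)}$. Summing geometric series in $i$ and $l$, we get
\[
\sum_\rho 1/t_\rho=O(1),\qquad
\sum_\rho t_\rho^d\operatorname{cost}(\rho)=O(r).
\]

Let $D_\rho(x)$ be the first entry of the label of $x$ in round $\rho$, and put
\[
T_E=\{x\in\R^d:\max_\rho t_\rho D_\rho(x)=E\}.
\]
These sets partition $\R^d$, and each is a union of cells of $\Pi_r$. By
subadditivity and Lemma~\ref{l:growth},
\begin{equation}\label{e:total}
\sum_EH_{T_E}(E)\le\sum_\rho\sum_DH_{Y_{\rho,D}\setminus Y_{\rho,2D}}(t_\rho D)
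\le\sum_\rho t_\rho^d\operatorname{cost}(\rho)=O(r).
\end{equation}

For all $\rho$ and all $D\le E/t_\rho$, take the polynomial $f_{\rho,D}$ and a
polynomial of degree at most $4D$ defining $Y_{\rho,2D}$. Together they form a
set $\FF_E$ of total degree $O(E\sum_\rho1/t_\rho)=O(E)$. If a cell of $\FF_E$
meets $T_E$, then all labels are constant on it, and so it lies in one cell of
$\Pi_r$. The key lemma with $m=d$, combined with Lemma~\ref{l:growth}, now shows
that
\begin{equation}\label{e:hered}
\text{every set $T\subseteq T_E$ meets $O(H_T(E))$ cells of $\Pi_r$.}
\end{equation}
Taking $T=T_E$ and using \eqref{e:total}, we obtain $|\Pi_r|=O(r)$.

\heading{The crossing number.}
Let $X$ have dimension at most $k$ and degree at most $\delta$. For $k=0$, it
has at most $\delta$ points and thus meets at most $\delta$ cells. So let
$k\ge1$, and put $R=r^{1/(k+1)}$.

By \eqref{e:hered} and Lemma~\ref{l:var}(i), $X$ meets $O(\delta E^k)$ cells in
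$T_E$. The sum over $E\le R$ is $O(\delta R^k)$.

Now let $E>R$, and suppose that $X$ crosses a cell $S\subseteq T_E$. Since $S$
is connected and $X$ is closed, some point $z_S\in S\cap X$ is a limit of points
of $S\setminus X$. By continuity, the vector $v(z_S)$, taken in degree $E$, lies
in both $L_E(T_E\cap X)$ and $L_E(T_E\setminus X)$. Let $T$ be the set of these
points, one for each crossed cell in $T_E$. By Lemma~\ref{l:var}(ii),
\[
H_T(E)\le\ov_E(T_E,X)\le(4d\delta/R)\,H_{T_E}(E).
\]
By \eqref{e:hered} and \eqref{e:total}, the number of crossed cells, summed over
all $E>R$, is $O(\delta r/R)=O(\delta R^k)$. \qed

\section{The lower bound}

\begin{proof}[Proof of Proposition~\ref{p:lower}]
We may assume $\delta\le(k+1)r$, since the claimed bound does not grow beyond
this value. Put $x_i=|P_i|/|P|$, and call $P_i$ \emph{big} if $x_i\ge1/(2t)$.
The big parts contain at least half of $P$.

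We will construct $P$ and a random $k$-flat with two properties. First, for
every big $P_i$, the flat meets $S_i$ with probability
$\Omega(\min\{1,ax_i^{1/(k+1)}\})$. Second, the union of $\delta$ independent
copies of the flat almost surely contains no big part. This union then crosses
$S_i$ with probability
\[
\Omega\bigl(\min\{1,a\delta x_i^{1/(k+1)}\}\bigr)
=\Omega\bigl(x_i\min\{r,a\delta r^{1-1/(k+1)}\}\bigr),
\]
where we have used $x_i\le1/r$. Summing over the big parts proves the
proposition.

For $d>k+1$, let $P$ be the grid $\{1,\dots,L\}^{k+1}$ in a coordinate subspace,
where $L>2t(k+1)r$ is a multiple of $r$. Choose uniformly one of the $(k+1)L$
flats obtained by fixing a coordinate in this subspace to a grid value. Some
coordinate takes at least $Lx_i^{1/(k+1)}$ values on $P_i$, which gives the first
property. The second holds because $\delta$ flats contain at most a
$\delta/L<1/(2t)$ fraction of $P$.

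For $d=k+1$, identify $\R^d$ with an open hemisphere of the unit sphere in
$\R^{d+1}$ by central projection. Let $\mu$ be the uniform probability measure
on the hemisphere. Since $\mu$ has a density, its empirical measures converge to
it uniformly on convex sets \cite{Rao}. So we can take for $P$ a large sample, of
size divisible by $r$, such that $|P\cap\Gamma|/|P|\le\mu(\Gamma)+1/(4t)$ for all
convex $\Gamma$. Then $\mu(\conv P_i)\ge x_i/2$ for every big part.

Our flat is the hyperplane corresponding to a uniformly random great sphere. It
almost surely avoids $P$. If it meets $\conv P_i$, then it meets the connected
set $S_i$. By the spherical Urysohn inequality \cite{GHS}, a random great sphere
meets a spherical convex body with at least the probability with which it meets
a cap of the same measure. A cap of radius $\phi\le\pi/2$ has at most
$\sin^d\phi$ times the measure of a hemisphere, so in our case
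$\sin\phi\ge(x_i/2)^{1/d}$. For a uniformly random unit vector $\xi\in\R^{d+1}$,
the probability of meeting the cap is
$\Pr[|\xi_1|\le\sin\phi]=\Omega(\min\{1,\sqrt d\sin\phi\})$. This is the first
property.
\end{proof}

\section{Remark: On what remains open}

Theorem~\ref{t:main} is independent of $d$ but allows the sets to overlap, while
Theorem~\ref{t:nested} has disjoint cells but constants depending on $d$. We do
not know whether disjointness and independence of $d$ can be achieved together.
We have also not determined the best power of $k$ in Theorem~\ref{t:main}. It is
at least $\frac12$ by Proposition~\ref{p:lower}, and our proof gives a large
constant. Finally, both theorems are existence statements, and we claim no
counterpart of the running time in \cite[Theorem 1.3]{MP}.

\end{document}
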